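\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\preD}{\preceq_D}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Elementary embeddings in hyperbolic groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $H$ is elementarily embedded in a hyperbolic group $G$, then $G$ becomes a tower over $H$ after finitely many HNN extensions over finite groups. This extends a theorem of Perin to groups with torsion. We also characterize the embeddings which have this structure, both by the sentences they preserve and by a lifting property for solutions of equations. As a corollary, elementary subgroups of hyperbolic groups are retracts.
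\end{abstract}

\section{Introduction}

The solution of Tarski's problem by Sela \cite{Sel6} and by Kharlampovich and Myasnikov \cite{KM} shows that a non abelian free factor $H$ of a free group $G$ is an \emph{elementary subgroup}: a first-order sentence with parameters in $H$ holds in $H$ exactly when it holds in $G$. Perin proved that a finitely generated free group has no other proper elementary subgroup, as a consequence of the following result.

\begin{thm}[\cite{Perin}]\label{PerinThm}
A torsion-free hyperbolic group is a hyperbolic tower over each of its elementary subgroups.
\end{thm}

Guirardel, Levitt and Sklinos \cite{GLS} gave an equivalent form of the conclusion. For some free group $\F$, the group $G*\F$ is built from the elementary subgroup by repeatedly taking a free product with $\Z$, or attaching a surface which retracts, with non abelian image, to the group already built. Perez \cite{Perez} extended Theorem \ref{PerinThm} to toral relatively hyperbolic groups, which are also torsion-free.

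With torsion, the earlier descriptions that we know of concern groups in which no surface can be attached. Andr\'e \cite{An21} showed that a virtually free group is obtained from any $\forall\exists$-elementary subgroup by HNN extensions over finite groups. Andr\'e and Paolini \cite[Theorem 4.29]{AP} showed that a hyperbolic group generated by torsion elements has no proper $\forall\exists$-elementary subgroup. For general hyperbolic groups, the difficulty pointed out in \cite{An20} is to produce retractions. That paper uses instead quasi-floors, whose base need be neither a subgroup nor a quotient. We obtain retractions, and prove

\begin{thm}\label{Main}
Let $G$ be any hyperbolic group, and let $H$ be an elementary subgroup of $G$. Then $G$ is stably a tower over $H$.
\end{thm}

Our towers have floors of two kinds. A \emph{free floor} over a group $\Gamma$ adds a generator which commutes with a suitable finite subgroup; these are the legal large extensions of \cite{An19}. An \emph{orbifold floor} attaches to $\Gamma$ a finite-by-orbifold group $Q$ along its boundary components and cone points. It must admit retractions onto $\Gamma$ which are injective on larger and larger parts of $Q$, and which give $Q$ no additional symmetry. We say that $G$ is \emph{stably} a tower over $H$ if adding free floors to $G$ yields a tower over $H$. This plays the role of the passage from $G$ to $G*\F$. Precise definitions are in Section \ref{TowerSec}.

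The structure we find is exactly the one detected by a fragment of first-order logic. Call a formula \emph{Diophantine} if it is built from equations using $\wedge$, $\vee$ and $\exists$. A \emph{$D$-sentence} is a sentence $\forall \mathbf x\,\exists \mathbf y\;\Theta(\mathbf x,\mathbf y)$, where $\Theta$ is a Boolean combination of Diophantine formulas. All $\forall\exists$-sentences are of this form. Theorem \ref{Main} is contained in

\begin{thm}\label{Equiv}
Let $H$ be a subgroup of a hyperbolic group $G$. The following are equivalent.
\begin{enumerate}
\item[(1)] Every $D$-sentence with parameters in $H$ which holds in $H$ holds in $G$.
\item[(2)] $G$ is stably a tower over $H$.
\item[(3)] Given finitely many finite systems of equations $\Sigma_i$ with coefficients in $G$, there is a retraction $r:G\to H$ such that, for each $i$, every solution of $r(\Sigma_i)$ in $H$ is the image under $r$ of a solution of $\Sigma_i$ in $G$.
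\end{enumerate}
\end{thm}

No finiteness assumption is made on $H$. We deduce

\begin{cor}\label{Retract}
An elementary subgroup $H$ of a hyperbolic group $G$ is a retract of $G$, so it is finitely generated, quasiconvex and hyperbolic. The group $G$ is generated by $H$ together with
$$\dim \Hom(G,\Z/2)-\dim\Hom(H,\Z/2)$$
elements. If $H\neq G$, some subgroup of index $2$ contains $H$ and all the torsion elements of $G$.
\end{cor}

Two questions are left open. First, we do not prove that the conditions of Theorem \ref{Equiv} make $H$ elementary. Without torsion this rests on Sela's quantifier elimination (see \cite{Sel7,GLS}), which is not used here. For free floors it is a conjecture of \cite{An19}, where they are shown to preserve $\forall\exists$-sentences. Second, we do not know whether $\forall\exists$-sentences suffice in (1), as they do in the cases treated in \cite{An21,AP}.

Let us describe the proof. To go from (1) to (2) we follow Perin: a consequence of the shortening argument is written as a sentence true in $H$, and is then read in $G$. This gives an orbifold group $Q$ in a splitting of $G$, and morphisms $Q\to G$ which preserve the boundary but are not isomorphisms onto a conjugate of $Q$. Rather than look for the base of a floor inside $G$, we puncture the orbifold. The resulting group $G'$ maps onto $G$, and the morphisms $Q\to G$ lift to $G'$. Attaching $Q$ to $G'$ gives a group which is both an orbifold floor over $G'$ and a tower of free floors over $G$. We then repeat the argument with $G'$. The process ends by a count of first $\ell^2$-Betti numbers; MacMahon \cite{Mac} observed that torsion-free floors increase this number by a definite amount.

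To repeat the argument we must know that $G'$ satisfies (1), so the implication from (2) to (3) is needed even for Theorem \ref{Main}. Condition (3) is a form of Merzlyakov's theorem \cite{Mer}, whose versions for towers are due to Sela \cite{Sel2} and to Kharlampovich and Myasnikov \cite{KMimplicit}; for groups with torsion see \cite{Heil,An19,AF}. As in Sela's test sequences, our retractions come from small cancellation words and pseudo-Anosov laminations. Since we lift every solution, inequations need no separate treatment.

Section \ref{LogicSec} deals with conditions (1) and (3), and Section \ref{OrbSec} with orbifold groups. Section \ref{FactorSec} states the results we use about morphisms to hyperbolic groups. In Section \ref{MainSec} we prove Theorem \ref{Equiv} and Corollary \ref{Retract}, assuming three propositions. These are proved in Sections \ref{IsoSec}, \ref{PunctureSec} and \ref{LiftSec}.

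\section{Elementary embeddings and lifts}\label{LogicSec}

We call a group \emph{big} if it is not virtually cyclic (finite groups count as virtually cyclic). Actions on simplicial trees have no inversions, and $\Conj(g)$ is the map $x\mapsto gxg^{-1}$.

We write $H\preD G$ when condition (1) of Theorem \ref{Equiv} holds. This relation is transitive. It implies that an existential sentence over $H$ which holds in $G$ holds in $H$.

\begin{lemma}\label{Sandwich}
If $H\leq K'\leq K$, with $H\preD K$ and $K'\preD K$, then $H\preD K'$.
\end{lemma}

\begin{proof}
Suppose that $\forall\mathbf x\exists\mathbf y\,\Theta$ holds in $H$ but fails in $K'$ at $\mathbf x=\mathbf a$. Then $\forall \mathbf y\,\neg\Theta(\mathbf a,\mathbf y)$ is a $D$-sentence true in $K'$. Both sentences hold in $K$, which is absurd.
\end{proof}

\begin{lemma}\label{FiniteSubgroups}
Let $K$ be a big hyperbolic group and $H\preD K$. Then $H$ is big. For each finite group $A$, there are finitely many morphisms $A\to H$ up to conjugacy in $H$, and every morphism $A\to K$ is conjugate to one of them.
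\end{lemma}

\begin{proof}
A virtually cyclic group satisfies a law $[x^n,y^n]=1$, and $K$ does not. Morphisms $A\to H$ which are conjugate in $K$ are conjugate in $H$, so they form finitely many classes. The statement that every morphism from $A$ is conjugate to one of a list of representatives is a $\forall\exists$-sentence over $H$.
\end{proof}

We say that $(G,H)$ has the \emph{lifting property} when condition (3) holds. This is also transitive: choose first a retraction $r$ for the systems $\Sigma_i$, then a second one for the systems $r(\Sigma_i)$.

\begin{lemma}\label{LiftD}
If $(G,H)$ has the lifting property, then $H\preD G$.
\end{lemma}

\begin{proof}
Suppose $\forall\mathbf x\exists\mathbf y\,\Theta$ holds in $H$. Write $\Theta$ as a disjunction of formulas
$$(\exists \mathbf z\;\Sigma_i(\mathbf x,\mathbf y,\mathbf z)=1)\wedge\neg\Delta_i(\mathbf x,\mathbf y),$$
with $\Delta_i$ Diophantine. Given $\mathbf g$ in $G$, choose $r$ for the systems $\Sigma_i(\mathbf g,\mathbf y,\mathbf z)=1$. For some $i$, the system $\Sigma_i(r(\mathbf g),\mathbf y,\mathbf z)=1$ has a solution in $H$ for which $\Delta_i$ fails. Lift it to $G$. Morphisms preserve Diophantine formulas, so $\Delta_i$ fails for the lift too.
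\end{proof}

Let $\pi:A\to B$ be an epimorphism and $f:L\to B$ a morphism. A \emph{lift} of $f$ on a subgroup $J\leq L$ is a morphism $\tilde f:J\to A$ with $\pi\tilde f=f|_J$. Two lifts are \emph{equivalent} if they are conjugate by an element of $\ker\pi$. Conjugating by a preimage of $f(g)$ transports an equivalence class of lifts on $J$ to a class on $gJg^{-1}$.

\begin{lemma}\label{Gluing}
Let $L$ act on a simplicial tree. Suppose we are given a class of lifts of $f$ on each vertex stabilizer, compatibly with transport, and that the classes at the two ends of each edge agree on its stabilizer. Then some lift of $f$ on $L$ restricts to the given classes.
\end{lemma}

\begin{proof}
Going along a maximal subtree of the quotient graph of groups, choose representatives which agree on its edge groups. Send each stable letter $t$ to a preimage of $f(t)$. The relations involving $t$ then hold up to conjugation by an element of $\ker\pi$, and we correct the preimage by this element.
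\end{proof}

\begin{rmk}\label{KernelConj}
Let $r:G\to\Gamma$ be a retraction and $g\in G$. The element $k=g\,r(g)^{-1}$ lies in $\ker r$, and $x=k\,r(x)k^{-1}$ for all $x\in g\Gamma g^{-1}$.
\end{rmk}

\section{Preliminaries on orbifold groups}\label{OrbSec}

\subsection{Orbifold groups acting on trees}

An \emph{orbifold group} is an extension $1\to F\to Q\to\pi_1(O)\to1$, where $F$ is finite and $O$ is a compact connected hyperbolic $2$-orbifold whose only singularities are cone points. Let $C_1,\dots,C_m$ be the preimages in $Q$ of the groups of the boundary components and cone points. If $O$ is a closed surface, we put $m=1$ and $C_1=F$. The conjugates of the $C_j$, and their elements, are called \emph{peripheral}. Infinite peripheral subgroups are called \emph{boundary subgroups}.

The following facts are standard. The fibre $F$ is the largest finite normal subgroup of $Q$. Every finite subgroup lies in a peripheral subgroup, and boundary subgroups are maximal virtually cyclic. The stabilizers of two distinct points of $\bigsqcup_j Q/C_j$ intersect in $F$. The group $Q$ is virtually the fundamental group of a compact orientable surface, so it is Hopfian.

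A two-sided simple closed curve $c$ avoiding the cone points is \emph{essential} if it is not boundary parallel and does not bound a disc with at most one cone point. The preimage $Q_c$ of its group is infinite and virtually cyclic, and its elements of infinite order are not peripheral.

\begin{lemma}\label{Cutting}
Suppose $Q$ acts on a simplicial tree with no global fixed point, and that boundary subgroups are elliptic. Then $Q_c$ fixes an edge for some essential curve $c$.
\end{lemma}

\begin{proof}
The fibre acts trivially on the minimal subtree, and loops around cone points are elliptic. Remove small discs around the cone points and apply the corresponding result for surfaces (\cite[Theorem III.2.6]{MS}, \cite[Lemma 3.4]{Perin}).
\end{proof}

\begin{lemma}\label{InfiniteIndex}
A finitely generated subgroup $S$ of infinite index in $Q$ acts on a simplicial tree with finite edge stabilizers, in such a way that the elliptic subgroups of $S$ are those contained in a peripheral subgroup of $Q$.
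\end{lemma}

\begin{proof}
The cover of $O$ associated to $SF/F$ is not compact. Its fundamental group is therefore the free product of a free group, of the groups of its cone points, and of the groups of its compact boundary components. Take the corresponding tree, on which the free factor acts freely.
\end{proof}

The next definition is adapted from \cite{An20,GLS}.

\begin{defi}\emph{(centred splitting)}
A centred splitting with centre $Q$ is a graph of groups with a central vertex carrying $Q$ and exactly $m$ edges, the $j$-th of which carries $C_j$ and joins the central vertex to a different vertex. The non central vertices, and their preimages in the Bass--Serre tree, are the \emph{base vertices}. A base vertex group may be finite, or equal to an edge group.
\end{defi}

\begin{rmk}\label{Centred}
(i) A subgroup which fixes two base vertices of the tree fixes two edges at a central vertex, so it lies in a conjugate of $F$.

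(ii) A subgroup is \emph{maximal up to finite index} if it has finite index in no larger subgroup. The centre $Q$ has this property, since it fixes a single vertex. In particular, every finite subgroup normalized by $Q$ lies in $F$.

(iii) Suppose $Q$ is a vertex group of a graph of groups, and that each incident edge group lies in a peripheral subgroup. Replace this vertex by a star with leaves $C_1,\dots,C_m$, attach the old edges to the leaves, and collapse all the old edges. The result is a centred splitting, in which the other old vertex groups fix base vertices.
\end{rmk}

\subsection{Generic sequences}

Let $\Mod(Q)$ be the group of automorphisms of $Q$ which restrict to a conjugation on each $C_j$. We call $Q$ \emph{non exceptional} if the complement of the cone points in $O$ carries a pseudo-Anosov map, that is, if it is a once punctured torus or has Euler characteristic at most $-2$.

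There are finitely many extensions of $\pi_1(O)$ by $F$, and each $\Out(C_j)$ is finite. Hence a power of this pseudo-Anosov map is induced by an element of $\Mod(Q)$. Twisting along an essential curve which does not bound a M\"obius band gives another element $\tau\in\Mod(Q)$, which has infinite order and is the identity on a big subgroup.

By an \emph{overgroup} of $Q$ we mean a group $Q'$ containing $Q$ as a proper subgroup of finite index, up to isomorphisms which are the identity on $Q$. There are countably many, and $\Mod(Q)$ permutes them by twisting the inclusion. We call $Q'$ \emph{symmetric} if its orbit is finite. Examples are $Q\times\Z/2$, and the extension of the punctured torus group by the hyperelliptic involution. We say that $p:Q\to\Gamma$ \emph{extends to $Q'$} if it is the restriction of a morphism $Q'\to\Gamma$ which is injective on finite subgroups.

\begin{defi}\emph{(generic sequence)}\label{Generic}
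A sequence of morphisms $p_n:Q\to\Gamma$ is generic if
\begin{itemize}
\item[(a)] for each $q\neq1$, we have $p_n(q)\neq1$ for $n$ large;
\item[(b)] for each symmetric overgroup $Q'$, the morphism $p_n$ does not extend to $Q'$ for $n$ large.
\end{itemize}
\end{defi}

\section{Limit actions and factor sets}\label{FactorSec}

Let $L$ be a finitely generated group whose finite subgroups have bounded order, and let $P$ be an infinite subgroup. By Linnell's theorem (\cite{Lin}, see \cite[\S2]{An21}), any splitting of $L$ over finite groups in which $P$ is elliptic can be refined to a \emph{Stallings decomposition relative to $P$}. This is a splitting of the same kind in which no vertex group splits over a finite group, relative to the conjugates of $P$ it contains. Its infinite vertex groups depend only on $L$ and $P$, up to conjugacy.

\subsection{Limit actions}

Let $\Gamma$ be a big hyperbolic group with a word length $|\cdot|$. For a morphism $f$ from a finitely generated group to $\Gamma$, let $|f|$ be the maximal length of the images of a fixed finite generating set. Fix a non principal ultrafilter $\omega$ on the integers; ``almost all'' refers to $\omega$. The ultrapower $\Gamma^*$ contains $\Gamma$, and its finite subgroups have bounded order. A sequence of morphisms $p_n:A\to\Gamma$ defines a morphism $p_\omega:A\to\Gamma^*$.

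\begin{thm}[\cite{Sel7,RW}]\label{Noeth}
Over a hyperbolic group, any system of equations in finitely many variables is equivalent to a finite subsystem.
\end{thm}

We use three standard consequences. If $A$ is finitely generated, the Zariski topology on $\Hom(A,\Gamma)$ is noetherian. There is no infinite sequence of non injective epimorphisms between finitely generated subgroups of $\Gamma^*$. Finally, the inclusion of a finitely generated subgroup $L\leq\Gamma^*$ equals $f_\omega$ for some morphisms $f_n:L\to\Gamma$. We call these the \emph{coordinates} of $L$; two choices agree for almost all $n$.

Given $\lambda_n\to\infty$, let $\Gamma_\lambda$ be the subgroup of $\Gamma^*$ formed by the $(\gamma_n)$ with $\lim_\omega|\gamma_n|/\lambda_n<\infty$. It acts transitively on the asymptotic cone $T_\lambda$, which is a real tree, and $\Gamma$ fixes the base point $o$. The translation length of $(\gamma_n)$ is $\lim_\omega\|\gamma_n\|/\lambda_n$, where $\|\cdot\|$ is the stable length in $\Gamma$. If $\lambda_n=|p_n|$ and each $p_n$ is shortest among its conjugates, the image of $p_\omega$ has no global fixed point.

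The next statement combines the stability results of \cite{RW} with \cite[Theorem 5.1]{Gui}.

\begin{thm}\label{Rips}
Let $V\leq\Gamma_\lambda$ be finitely generated with no fixed point in $T_\lambda$, and let $T$ be its minimal subtree. Arc stabilizers are finite-by-abelian, and tripod stabilizers are finite.

Suppose that $V$ does not split over a finite group relative to a finitely generated (possibly trivial) subgroup fixing a point of $T$. Then $V$ acts on a simplicial tree $S$ with the following properties. Edge stabilizers of $S$ fix points of $T$, and point stabilizers of $T$ are elliptic in $S$. A vertex stabilizer of $S$ either fixes a point of $T$, or preserves a subtree $Y\subseteq T$ such that
\begin{itemize}
\item the action on $Y$ is simplicial; or
\item $Y$ is a line; or
\item modulo a finite kernel, the action on $Y$ is dual to an arational measured foliation on a compact $2$-orbifold, possibly with mirrors.
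\end{itemize}
\end{thm}

We also need the relative form of the shortening argument of Rips and Sela \cite{RS}. It is extended to groups with torsion in \cite{RW}; for the relative version see \cite{An19,AF}.

\begin{thm}\label{Shortening}
Let $\Gamma\leq P\leq U\leq\Gamma^*$, with $P$ and $U$ finitely generated, and let $f_n$ be the coordinates of $U$. Suppose that $U$ does not split over a finite group relative to $P$, and that $\lim_\omega\big|f_n|_P\big|/|f_n|=0$. Then for almost all $n$ there is an automorphism $\sigma_n$ of $U$, equal to the identity on $P$ and to a conjugation on each finite subgroup, such that $|f_n\sigma_n|<|f_n|$.
\end{thm}

\subsection{Factor sets}

\begin{defi}\emph{(JSJ-like decomposition)}
A JSJ-like decomposition is a splitting over infinite virtually cyclic groups, possibly reduced to one big vertex, with a set of vertices said to be of \emph{orbifold type}, such that in the Bass--Serre tree:
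\begin{itemize}
\item each edge joins a vertex with big stabilizer to a vertex with virtually cyclic stabilizer;
\item the stabilizers of distinct edges at a big vertex have finite intersection;
\item the stabilizer of an orbifold type vertex is a non exceptional orbifold group, and the incident edge groups are boundary subgroups.
\end{itemize}
\end{defi}

\begin{defi}\emph{(active factor)}
Let $H$ be a big subgroup of a hyperbolic group $K$. An infinite vertex group $U$ of a Stallings decomposition of $K$ relative to $H$ is an active factor if either (A) $U$ properly contains $H$, or (B) $H$ is the group of another vertex of this graph of groups.
\end{defi}

\begin{prop}\label{FactorSet}
Let $U$ be an active factor. There exist a JSJ-like decomposition $\Lambda$ of $U$, a group $M\leq\Aut(U)$, finite sets $X\subseteq U\setminus\{1\}$ and $H_0\subseteq H\cap U$, and a finite set $\mathcal I$ of embeddings $U\to H$, such that:
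\begin{enumerate}
\item[(i)] each $\sigma\in M$ restricts to a conjugation on the vertex groups which are not of orbifold type, and to an element of $\Mod(Q)$ followed by a conjugation on each orbifold type vertex group $Q$;
\item[(ii)] for each morphism $\theta:U\to H$ fixing $H_0$, there is $\sigma\in M$ such that $\theta\sigma$ kills an element of $X$ or is conjugate to a member of $\mathcal I$;
\item[(iii)] in case (A), $\mathcal I$ is empty and $H$ lies in a vertex group which is not of orbifold type.
\end{enumerate}
\end{prop}

\begin{proof}
Take the canonical JSJ decomposition of the hyperbolic group $U$ over virtually cyclic groups with infinite centre, relative to $H$ in case (A), and let $M$ be the modular group (\cite{GL}, \cite[\S2]{An21}). The flexible vertex groups are orbifold groups, and the decomposition is JSJ-like except that they may be exceptional. Modular automorphisms preserve them up to conjugacy, with their peripheral structure, and are conjugations on the other vertex groups.

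In case (B), $U$ is one-ended and $H$ is hyperbolic, and (ii) with $H_0=\emptyset$ is the theorem of Sela and Reinfeldt--Weidmann recalled in \cite[\S2.2]{An20}. In case (A), $U$ is one-ended and co-Hopfian relative to a finitely generated subgroup of $H$. Thus for $H_0$ large enough $\theta$ is not injective, and (ii) is the relative factor set theorem. All three facts are in \cite[\S\S2--3]{An21}. Property (ii) passes to a finite index subgroup of $M$, on enlarging $X$ and $\mathcal I$ by means of coset representatives.

For an exceptional vertex, the complement of the cone points is a pair of pants, a twice punctured projective plane, a once punctured Klein bottle, or the closed surface of characteristic $-1$. The first two have finite mapping class group, and we do not count them as being of orbifold type. The third contains a unique non separating two-sided curve, whose complement is a pair of pants. The fourth contains a unique M\"obius band whose complement is a punctured torus. In these two cases we split the vertex, with a virtually cyclic vertex for the curve or the band, and only the punctured torus is declared to be of orbifold type. Peripheral subgroups have finite outer automorphism groups, so a finite index subgroup of $M$ now satisfies (i).
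\end{proof}

\begin{rmk}\label{Associated}
Refine the Stallings decomposition by $\Lambda$ and apply Remark \ref{Centred}(iii). This associates to each orbifold type vertex group $Q$ of $\Lambda$ a centred splitting of $K$ with centre $Q$, in which $H$ fixes a base vertex.
\end{rmk}

\section{Elementary subgroups of hyperbolic groups}\label{MainSec}

\subsection{Towers}\label{TowerSec}

\begin{defi}\emph{(free floor)}
A finite subgroup $C\leq\Gamma$ is \emph{legal} if, for some big subgroup $A\leq \Gamma$, it is the largest finite subgroup of $\Gamma$ normalized by $A$. We then call $\langle\Gamma,t\mid [t,c]=1,\ c\in C\rangle$ a free floor over $\Gamma$.
\end{defi}

\begin{defi}\emph{(orbifold floor)}
A group $G$ is an orbifold floor over $\Gamma$ if it has a centred splitting with non exceptional centre $Q$ and a single base vertex, of group $\Gamma$, and if there are retractions $r_n:G\to\Gamma$ whose restrictions to $Q$ form a generic sequence.
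\end{defi}

Such a splitting amounts to a presentation
\begin{equation}\label{Pres}
G=\langle \Gamma,Q,t_1,\dots,t_m\mid t_1=1,\ c=t_j\alpha_j(c)t_j^{-1}\text{ for }c\in C_j\rangle,
\end{equation}
where $\alpha_j:C_j\to\Gamma$ are embeddings. Up to conjugation, the restrictions to $Q$ of retractions onto $\Gamma$ are the morphisms $Q\to\Gamma$ which are conjugate to $\alpha_j$ on each $C_j$.

\begin{defi}\emph{(tower)}
A group is a tower over $H$ if it is obtained from $H$ by adding finitely many floors, possibly none. It is stably a tower over $H$ if it contains $H$ and becomes a tower over $H$ after adding finitely many free floors.
\end{defi}

\begin{ex}
If a retraction $r$ is injective on $Q$ and $r(Q)$ is maximal up to finite index in $\Gamma$, the constant sequence is generic. Injectivity alone is not enough. Let $\Gamma=\F(a,b)\times\Z/2$, and attach the punctured torus group $Q=\F(x,y)$ by $[x,y]=[a,b]$. The obvious retraction is injective on $Q$. But the central involution of $\Gamma$ is no longer central, so even universal sentences are not preserved. Here (b) fails for $Q'=Q\times\Z/2$.
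\end{ex}

\begin{rmk}\label{FloorFacts}
Let $G$ be a floor over $\Gamma$. Then $\Gamma$ is big and is a retract of $G$, so it is hyperbolic if $G$ is. Finite subgroups of $G$ are conjugate into $\Gamma$. A big subgroup of $\Gamma$ fixes a single vertex of the Bass--Serre tree, so any finite subgroup of $G$ which it normalizes lies in $\Gamma$. Thus legal subgroups of $\Gamma$ are legal in $G$.
\end{rmk}

The following result is proved in Section \ref{LiftSec}.

\begin{prop}\label{FloorLifts}
If $G$ is a floor over a hyperbolic group $\Gamma$, then $(G,\Gamma)$ has the lifting property.
\end{prop}

\subsection{Preretractions}

Let $U$ be an active factor of $K$, with the decomposition $\Lambda$ of Proposition \ref{FactorSet}. Adapting \cite{Perin,An20}, we say that two morphisms defined on $U$ are \emph{related} if they are conjugate on each vertex group which is not of orbifold type, and on each peripheral subgroup of each orbifold type vertex group. This is a Diophantine condition on the images of generators. A \emph{preretraction} is a morphism $U\to K$ related to the inclusion. The next two results are proved in Sections \ref{IsoSec} and \ref{PunctureSec}.

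\begin{prop}\label{Injective}
A preretraction which maps each orbifold type vertex group isomorphically onto a conjugate of itself is injective, and its image lies in a conjugate of $U$.
\end{prop}

If $Q$ is the centre of a centred splitting of $K$, we call $p:Q\to K$ a \emph{compression} if it restricts to a conjugation on each $C_j$, but is not an isomorphism onto a conjugate of $Q$.

\begin{prop}\label{Puncture}
Let $K$ have a centred splitting with non exceptional centre $Q$, and let $H$ be a subgroup of a base vertex group. Suppose there is a generic sequence of compressions $Q\to K$. Then some group $\hat K$, obtained from $K$ by adding free floors, is an orbifold floor over a subgroup $K'$ containing $H$. Moreover:
\begin{enumerate}
\item[(i)] $K'$ splits over finite groups, the vertex groups being $F$ and the base vertex groups of $K$;
\item[(ii)] there is an epimorphism $K'\to K$ which is the identity on $H$, and $\Hom(K',\Z/2)$ and $\Hom(K,\Z/2)$ have the same dimension.
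\end{enumerate}
\end{prop}

\subsection{Building compressions with first-order logic}

In this subsection $K$ is a big hyperbolic group and $H\preD K$. Morphisms from a finitely presented group are identified with tuples satisfying its relations. We first express a finite part of genericity by a formula which is invariant under the modular group.

\begin{lemma}\label{Formula}
Let $Q$ be the centre of a centred splitting of $K$. Let $Y\subseteq Q\setminus\{1\}$ be finite, and let $\mathcal Q$ be a finite set of symmetric overgroups. There is a Boolean combination $\Psi$ of Diophantine formulas over $H$ such that:
\begin{enumerate}
\item[(i)] the inclusion $Q\to K$ satisfies $\Psi$ in $K$;
\item[(ii)] the set of morphisms $Q\to H$ which satisfy $\Psi$ in $H$ is invariant under conjugation and under $\Mod(Q)$;
\item[(iii)] if $p:Q\to K$ satisfies $\Psi$, then for some $\psi\in\Mod(Q)$ the morphism $p\psi$ kills no element of $Y$ and extends to no member of $\mathcal Q$.
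\end{enumerate}
\end{lemma}

\begin{proof}
For $\psi\in\Mod(Q)$, the morphisms $p:Q\to K$ such that $p\psi$ kills no element of $Y$ form a Zariski open set. By Theorem \ref{Noeth}, the union of these sets is the union of finitely many of them. It is thus defined by a quantifier free formula $\Psi_1$. It is invariant and contains the inclusion.

Enlarge $\mathcal Q$ to a finite $\Mod(Q)$-invariant set. An overgroup is finitely presented and has finitely many conjugacy classes of finite subgroups. By Lemma \ref{FiniteSubgroups}, a morphism from a finite group to $H$ or to $K$ is injective exactly when it is conjugate to one of finitely many given embeddings into $H$. So a Diophantine formula $\Psi_2$ over $H$ expresses, both in $H$ and in $K$, that $p$ extends to a member of $\mathcal Q$. This condition is invariant. It fails for the inclusion: by Remark \ref{Centred}(ii), a morphism $Q'\to K$ equal to the identity on $Q$ has image $Q$, hence a non trivial finite kernel. We take $\Psi=\Psi_1\wedge\neg\Psi_2$.
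\end{proof}

\begin{prop}\label{Compressions}
Let $U$ be an active factor of $K$. For some orbifold type vertex group $Q$ of $\Lambda$, there is a generic sequence of compressions $Q\to K$.
\end{prop}

\begin{proof}
For each orbifold type vertex group $Q$, enumerate its non trivial elements and its symmetric overgroups. Let $\Psi_{Q,k}$ be given by Lemma \ref{Formula} for the first $k$ of each. With the notation of Proposition \ref{FactorSet}, consider the following $D$-sentence over $H$.
\begin{quote}
For every morphism $\theta$ defined on $U$ which fixes $H_0$ and satisfies $\Psi_{Q,k}$ on each $Q$, there is a related morphism $\theta'$ which satisfies $\Psi_{Q,k}$ on each $Q$, and which kills an element of $X$ or is conjugate to a member of $\mathcal I$.
\end{quote}
It holds in $H$, with $\theta'=\theta\sigma$. So it holds in $K$, and we may apply it to the inclusion of $U$. We get a preretraction $\theta_k$ which is not injective, or (in case (B) only) has image in a conjugate of $H$. In case (B), conjugates of $H$ and $U$ have finite intersection. Hence the conclusion of Proposition \ref{Injective} fails for $\theta_k$, and the restriction of $\theta_k$ to some $Q$ is a compression.

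The same $Q$ occurs for infinitely many $k$. Precomposing these compressions with the automorphisms given by Lemma \ref{Formula}(iii) yields a generic sequence.
\end{proof}

The case with no active factor is handled as in \cite{An21}.

\begin{lemma}\label{Ground}
If $K$ has no active factor, it is obtained from $H$ by adding free floors.
\end{lemma}

\begin{proof}
In a Stallings decomposition relative to $H$, one vertex group is $H$ and the others are finite. Let $v$ be a vertex of the tree with finite stabilizer $K_v$. By Lemma \ref{FiniteSubgroups}, $K_v$ fixes a path from $v$ to a vertex with infinite stabilizer. Let $v'$ be the last vertex of this path in the orbit of $v$. Both $v'$ and the next edge have stabilizer $K_v$, and this edge does not project to a loop. Collapsing its orbit removes a vertex without changing the other vertex groups. We may thus assume that there is only one vertex.

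Each stable letter conjugates a finite subgroup of $H$ into $H$, and an element of $H$ induces the same map. After multiplying the stable letters by elements of $H$, we have
$$K=\langle H,t_1,\dots,t_d\mid [t_i,c]=1,\ c\in E_i\rangle$$
with $E_i$ finite. By Remark \ref{FloorFacts}, it suffices to see that $E_i$ is legal in $H$.

Let $A$ be the normalizer of $E_i$ in $H$. Any quantifier free property over $H$ shared by all elements of $A$ is shared by $t_i$. As $t_i\notin H$, the group $A$ is infinite. Moreover $t_i$ normalizes every finite or cyclic subgroup of $H$ normalized by $A$, so such a subgroup lies in $H\cap t_iHt_i^{-1}=E_i$. Hence $A$ is big, and $E_i$ is the largest finite subgroup it normalizes.
\end{proof}

\subsection{Proof of the main results}

Let $b(\cdot)$ denote the first $\ell^2$-Betti number \cite{Luck}. It is finite for finitely generated groups and vanishes for virtually cyclic groups. For an orbifold group, $b(Q)=|\chi(O)|/|F|\geq 1/(42|F|)$. If $L$ is the fundamental group of a finite graph of groups with virtually cyclic edge groups, the Mayer--Vietoris sequence gives
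\begin{equation}\label{Betti}
\sum_v b(L_v)\leq b(L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Equiv}]
Lemma \ref{LiftD} gives $(3)\Rightarrow(1)$.

$(2)\Rightarrow(3)$. Let $\hat G$ be a tower over $H$ obtained from $G$ by adding free floors. It is hyperbolic. By Remark \ref{FloorFacts} and Proposition \ref{FloorLifts}, $(\hat G,H)$ has the lifting property, and finite subgroups of $\hat G$ are conjugate into $H$. The latter property passes to retracts containing $H$. By induction, it is enough to treat the case $\hat G=\langle G,t\mid [t,c]=1,\ c\in C\rangle$.

Given systems over $G$, choose a retraction $r:\hat G\to H$ as in (3). By Remark \ref{KernelConj} there is $k\in G\cap\ker r$ with $c=k\,r(c)k^{-1}$ for $c\in C$. Then $t\mapsto k\,r(t)k^{-1}$ defines a retraction $\rho:\hat G\to G$ such that $r\rho=r$. It sends lifted solutions in $\hat G$ to lifted solutions in $G$, so $r|_G$ is as required.

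$(1)\Rightarrow(2)$. If $G$ is finite then $H=G$. If $G$ is infinite and virtually cyclic, then $H$ has finite index, and an existential sentence provides a retraction $G\to H$ which is injective on the largest finite normal subgroup. Its kernel is finite, so again $H=G$. Assume now that $G$, and hence $H$, is big.

For a hyperbolic group $K$ with $H\preD K$, let $\beta(K)$ be the sum of the numbers $b(K_v)$ over the vertices of a Stallings decomposition relative to $H$. By Lemma \ref{FiniteSubgroups}, the orders of the finite subgroups of all such $K$ are bounded by the same number $\nu$. We prove by induction on $\lfloor 42\nu\beta(K)\rfloor$ that $K$ is stably a tower over $H$.

If there is no active factor we apply Lemma \ref{Ground}. Otherwise, let $U$ be one. Proposition \ref{Compressions}, Remark \ref{Associated} and Proposition \ref{Puncture} give groups $Q$, $\hat K$ and $K'$. The group $\hat K$ is hyperbolic, and so is its retract $K'$. By Proposition \ref{FloorLifts} and Lemma \ref{LiftD} we have $K\preD\hat K$ and $K'\preD\hat K$. Lemma \ref{Sandwich} then gives $H\preD K'$.

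Let $U_1,\dots,U_l$ be the groups of the components left after removing the vertex $Q$ from $\Lambda$. By Proposition \ref{Puncture}(i) and the construction of the centred splitting, $K'$ splits over finite groups relative to $H$, with infinite vertex groups the $U_i$ and the infinite Stallings vertex groups of $K$ other than $U$. Applying \eqref{Betti} to each $U_i$ and then to $U$, we get
$$\beta(K')\leq\beta(K)-b(U)+\sum_i b(U_i)\leq\beta(K)-b(Q)\leq \beta(K)-\frac1{42\nu}.$$

By induction, adding free floors to $K'$ gives a tower $K''$ over $H$. Consider $K^+=\hat K*_{K'}K''$. It has a centred splitting with centre $Q$ and base $K''$. A generic sequence $Q\to K'$ stays generic in $K''$, because the retraction $K''\to K'$ is injective on finite subgroups. So $K^+$ is an orbifold floor over $K''$, hence a tower over $H$. The same argument applies to each intermediate floor between $K'$ and $K''$, so Remark \ref{FloorFacts} shows that $K^+$ is obtained from $\hat K$, and therefore from $K$, by adding free floors.
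\end{proof}

\begin{proof}[Proof of Corollary \ref{Retract}]
By (3), $H$ is a retract. Unless $H=G$, the induction above ends with a group obtained from $H$ by adding $d$ free floors. By Proposition \ref{Puncture}(ii), this group maps onto $G$ by a morphism fixing $H$, and $\dim\Hom(G,\Z/2)=\dim\Hom(H,\Z/2)+d$. If $H\neq G$ then $d>0$, so some epimorphism $G\to\Z/2$ kills $H$. It kills all torsion elements by Lemma \ref{FiniteSubgroups}.
\end{proof}

\section{An injectivity property of JSJ-like decompositions}\label{IsoSec}

Proposition \ref{Injective} is a variant of \cite[Proposition 6.1]{Perin} and of its analogue in \cite{An20}.

\begin{proof}[Proof of Proposition \ref{Injective}]
Let $\theta$ be the preretraction and $T$ the tree of $\Lambda$. For each vertex $v$ of $T$, the map $\theta$ sends $U_v$ isomorphically onto $g_vU_vg_v^{-1}$ for some $g_v\in K$. This group fixes a unique vertex of the Stallings tree of $K$, namely that of $g_vUg_v^{-1}$. Edge groups of $\Lambda$ have infinite images, so this vertex does not depend on $v$. After conjugating $\theta$, we may assume that $\theta(U)\leq U$ and $g_v\in U$.

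Distinct vertices of $T$ have distinct stabilizers. A big vertex and a virtually cyclic vertex are adjacent exactly when their stabilizers have infinite intersection. Hence $j(v)=g_vv$ defines a $\theta$-equivariant simplicial map $T\to T$ which preserves each orbit. We check that it is locally injective.

Let $z,z'$ be neighbours of a big vertex $v$, with $j(z)=j(z')$. The images of the two edge groups are infinite subgroups of one virtually cyclic group. Since $\theta$ is injective on $U_v$, the edge groups have infinite intersection, and $z=z'$.

Let $v,v'$ be neighbours of a virtually cyclic vertex $z$, with $j(v)=j(v')$. Then $v'=uv$ for some $u\in U$, and $\theta(u)\in U_{j(v)}=\theta(U_v)$. Multiplying $u$ by an element of $U_v$, we may assume $\theta(u)=1$. The neighbours $z$ and $u^{-1}z$ of $v$ have the same image, so $u\in U_z$ by the previous case. As $\theta$ is injective on $U_z$, we get $u=1$ and $v=v'$.

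Thus $j$ is injective. The kernel of $\theta$ therefore fixes every vertex, so it is trivial.
\end{proof}

\section{From compressions to orbifold floors}\label{PunctureSec}

In this section $K$ has a centred splitting with centre $Q$, base vertex groups $B_i$, and Bass--Serre tree $T$. A subgroup is \emph{basal} if it fixes a base vertex of $T$. Finite subgroups and edge stabilizers are basal, and a basal subgroup of $Q$ lies in a peripheral subgroup.

\subsection{The punctured group}

Write $C_j/F=\langle c_j\rangle$. For a suitable choice of the $C_j$ in their conjugacy classes, $\pi_1(O)$ is the quotient of
$$P=\F(x_1,\dots,x_h)*\langle c_1\rangle*\dots*\langle c_m\rangle$$
by one relation $R\,c_1\cdots c_m=1$, where $R$ is a product of commutators or of squares of the $x_i$. Thus $P$ is the group of $O$ minus a regular point. Let $Q^\circ$ be the pullback to $P$ of the extension $Q$. It is the amalgam over $F$ of a group $F\rtimes\F_h$ and of copies of $C_1,\dots,C_m$.

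Let $K'$ be obtained by replacing $Q$ with $Q^\circ$ in the splitting of $K$. The epimorphism $Q^\circ\to Q$ extends to an epimorphism $\pi:K'\to K$ which is the identity on each $B_i$. It is injective on finite subgroups, since these are conjugate into the $B_i$.

A base vertex of $T$, with stabilizer $gB_ig^{-1}$, gives sections $gbg^{-1}\mapsto g'bg'^{-1}$ of $\pi$, where $\pi(g')=g$. They form one equivalence class in the sense of Section \ref{LogicSec}. We call them, and their restrictions, \emph{standard}.

\begin{lemma}\label{Standard}
All standard sections over a basal subgroup are equivalent.
\end{lemma}

\begin{proof}
We must compare the sections given by two base vertices fixed by the subgroup. By induction on their distance, and by equivariance, we may assume that both are adjacent to the vertex of $Q$. The subgroup then lies in $F$. Since $Q^\circ\to Q$ is onto, both vertices have preimages adjacent to the vertex of $Q^\circ$ in the tree of $K'$. The corresponding sections both restrict to the inclusion $F\to Q^\circ$.
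\end{proof}

\subsection{Lifting compressions}

\begin{lemma}\label{Pieces}
If $p:Q\to K$ is a compression, $O$ can be cut along disjoint essential curves so that the group of each piece has basal image.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a maximal family of disjoint, pairwise non parallel essential curves $c$ such that $p(Q_c)$ is basal. Let $O_1$ be a piece, with group $Q_1\leq Q$, and put $S=p(Q_1)$. The boundary subgroups of $Q_1$ have basal images. By maximality, no essential curve of $O_1$ has basal image. Lemma \ref{Cutting} applies to $Q_1$; this includes the case $\chi(O_1)=0$, where a boundary subgroup has finite index. So $S$ fixes a vertex of $T$. We are done if it is a base vertex, and otherwise we conjugate $p$ so that $S\leq Q$.

Suppose $S$ has infinite index in $Q$. In the tree of Lemma \ref{InfiniteIndex}, the boundary subgroups of $Q_1$ are elliptic and edge stabilizers are basal. Thus $S$ is elliptic, again by Lemma \ref{Cutting}. It lies in a peripheral subgroup, so it is basal.

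It remains to exclude the case where $S$ has finite index. Let $S_0$ be a torsion-free subgroup of finite index $d$ in $S$. Since $p$ is injective on finite subgroups, the preimage $Q_0$ of $S_0$ in $Q_1$ is torsion-free. The groups $Q_0$ and $S_0$ are those of surfaces with Euler characteristics
$$d\,\chi(O_1)/|F|\qquad\text{and}\qquad d\,[Q:S]\,\chi(O)/|F|.$$
The rank of a surface group is $1-\chi$ if the surface has boundary and $2-\chi$ otherwise. Now $\rk(Q_0)\geq\rk(S_0)$, while $|\chi(O_1)|\leq|\chi(O)|$ and $O_1$ is closed only if $O$ is. It follows that $S=Q$, that $\chi(O_1)=\chi(O)$, and that $O_1$ has boundary only if $O$ does.

If $\mathcal C$ is empty, $p$ is an automorphism of the Hopfian group $Q$, so it is not a compression. Otherwise $Q_0$ and $S_0$ are free of the same rank, so $p:Q_1\to Q$ is an isomorphism. It sends boundary subgroups into boundary subgroups. The groups of distinct boundary components are not commensurable up to conjugacy, so $O_1$ has at most as many boundary components as $O$. But the other pieces have characteristic $0$, so each has a single boundary component, which belongs to $\mathcal C$. Thus $\partial O_1$ contains all of $\partial O$ and at least one more curve, a contradiction.
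\end{proof}

\begin{lemma}\label{LiftCompression}
Every compression $p$ equals $\pi p'$ for a morphism $p':Q\to K'$ which is conjugate, on each $C_j$, to the inclusion $C_j\to Q^\circ$.
\end{lemma}

\begin{proof}
On a subgroup of $Q$ with basal image, compose $p$ with a standard section. By Lemma \ref{Standard} this defines a class of lifts of $p$, compatibly with restriction and transport. Apply Lemma \ref{Gluing} to the splitting of $Q$ given by Lemma \ref{Pieces} to obtain $p'$. If $p=\Conj(g)$ on $C_j$ and $\pi(g')=g$, then the inclusion $C_j\to Q^\circ$ followed by $\Conj(g')$ belongs to the chosen class. Hence it is conjugate to $p'|_{C_j}$.
\end{proof}

\subsection{Proof of Proposition \ref{Puncture}}

Attach both $Q$ and $Q^\circ$ to the groups $B_i$, each by $m$ edges carrying $C_1,\dots,C_m$. Let $\hat K$ be the fundamental group of this graph of groups, based at the vertex containing $H$. It contains $K$ and $K'$.

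Collapsing the subgraph corresponding to $K'$ gives a centred splitting of $\hat K$ with centre $Q$ and base $K'$. Lift the given compressions by Lemma \ref{LiftCompression}. The lifts form a generic sequence, because $\pi$ is injective on finite subgroups. Up to conjugation they extend to retractions $\hat K\to K'$, so $\hat K$ is an orbifold floor over $K'$.

Collapsing instead the subgraph corresponding to $K$, we see that $\hat K$ is generated by $K$, $Q^\circ$, and letters $s_1=1,s_2,\dots,s_m$, where $s_j$ conjugates the copy of $C_j$ in $Q^\circ$ to its copy in $Q$. Use these relations to eliminate the copies of the $C_j$ in $Q^\circ$. What remains of $Q^\circ$ is a basis $\tilde x_1,\dots,\tilde x_h$ of $\F_h$. The remaining relations say that the $s_j$ centralize $F$, and that $\tilde x_i$ acts on $F$ as $\pi(\tilde x_i)\in Q$ does. Replacing $\tilde x_i$ by $\tilde x_i\pi(\tilde x_i)^{-1}$ gives
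$$\hat K=K*_F(F\times\F_{h+m-1}).$$
By Remark \ref{Centred}(ii), $F$ is legal in $K$. So $\hat K$ is obtained from $K$ by adding $h+m-1$ free floors.

For (i), split $Q^\circ$ over $F$, with one vertex for $F$ and one for each $C_j$, and absorb the latter into the adjacent groups $B_i$. For (ii) we use $\pi$, and compute dimensions. The quotient of $\hat K$ by the normal closure of its retract $K'$ is $\langle x_1,\dots,x_h\mid R\rangle*\F_{m-1}$. Hence $\dim\Hom(\hat K,\Z/2)$ exceeds both $\dim\Hom(K',\Z/2)$ and $\dim\Hom(K,\Z/2)$ by $h+m-1$. \qed

\section{From floors to the lifting property}\label{LiftSec}

We now prove Proposition \ref{FloorLifts}. Throughout, $G$ is a floor over the hyperbolic group $\Gamma$.

\subsection{Reduction to a single scale}

Fix retractions $r_n:G\to\Gamma$. Let $L\leq\Gamma^*$ be a finitely generated group containing $r_\omega(G)$, with coordinates $f_n$. We say that $L$ \emph{lifts} if for almost all $n$ there is a morphism $\rho_n:L\to G$ such that
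$$\rho_n r_\omega=\mathrm{id}_G\qquad\text{and}\qquad r_n\rho_n=f_n.$$

\begin{lemma}\label{Reduction}
Suppose that $|r_n|=O(\lambda_n)$, and that every finitely generated $L$ with $r_\omega(G)\leq L\leq\Gamma_\lambda$ lifts. Then $(G,\Gamma)$ has the lifting property.
\end{lemma}

\begin{proof}
Put $P=r_\omega(G)$. We first show that every finitely generated $L$ with $P\leq L\leq\Gamma^*$ lifts. If not, Theorem \ref{Noeth} gives a counterexample $L$ with no non injective epimorphism onto another counterexample. Let $U$ be the vertex group containing $P$ in a Stallings decomposition of $L$ relative to $P$.

Among the automorphisms of $L$ which preserve $U$ and are the identity on $P$, choose $\sigma_n$ so that the restriction of $f_n\sigma_n$ to $U$ is shortest. The sequence $(f_n\sigma_n)$ defines a morphism $\eta:L\to\Gamma^*$ which is the identity on $P$. If $\eta(L)$ lifted, by morphisms $\rho_n$, then $L$ would lift by the morphisms $\rho_n\eta\sigma_n^{-1}$. So $\eta(L)$ is a counterexample, and $\eta$ is injective. Replacing $L$ by $\eta(L)$, we may assume that $\sigma_n$ is the identity.

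An automorphism of $U$ which is a conjugation on each finite subgroup extends to an automorphism of $L$. Theorem \ref{Shortening} therefore gives $\lim_\omega\big|f_n|_P\big|/\big|f_n|_U\big|>0$. Thus $U\leq\Gamma_\lambda$, and $U$ lifts, by morphisms $\rho_n$. On the other vertex groups, $f_n$ is its own lift through $r_n$, since $\Gamma\leq G$. On a finite subgroup, all lifts of $f_n$ are equivalent, by Remarks \ref{FloorFacts} and \ref{KernelConj}. Lemma \ref{Gluing} then extends $\rho_n$ to a lift of $f_n$ on $L$. This is a contradiction.

Now let $\Sigma$ be a finite system over $G$. Suppose that for almost all $n$ some solution $\mathbf y_n$ of $r_n(\Sigma)$ is not the image of a solution of $\Sigma$. Let $\mathbf y=(\mathbf y_n)$ and $L=\langle P,\mathbf y\rangle$. For almost all $n$, the tuple $\rho_n(\mathbf y)$ solves $\Sigma$ and is sent to $\mathbf y_n$ by $r_n$, which is absurd. Hence almost every $r_n$ is suitable for any given finite collection of systems.
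\end{proof}

\subsection{Free floors}

\begin{lemma}\label{SmallCanc}
Let $C$ be legal in $\Gamma$, and let $\lambda_n\to\infty$. There is an element $w=(w_n)$ of $\Gamma_\lambda$, with $|w_n|=O(\lambda_n)$ and $w_n$ centralizing $C$, such that the segment $I=[o,wo]$ is non degenerate and $gI\cap I$ has at most one point for every $g\in\Gamma_\lambda\setminus C$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.8]{Ol}, there are elements $a,b$ of infinite order such that $A=\langle a\rangle\times C$ and $B=\langle b\rangle\times C$ are non conjugate maximal virtually cyclic subgroups. Call their left cosets \emph{lines}. Distinct lines have uniformly bounded coarse intersections. By the local-to-global principle, a path which follows a succession of lines, consecutive ones being distinct, is a uniform quasigeodesic provided all its pieces but the first and last are long enough.

Consider the path $P_k$ from $1$ spelled by
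$$a^kb^ka^{k+1}b^{k+1}\cdots a^{2k}b^{2k}.$$
Each syllable lies in a line. For $k$ large, $P_k$ is a uniform quasigeodesic of length comparable to $k^2$. The lines of consecutive syllables meet in a coset of $C$. Those of non consecutive syllables are disjoint, as otherwise we would get a long closed quasigeodesic. Let $w_n$ be the endpoint of $P_k$ for $k=\lceil\sqrt{\lambda_n}\,\rceil$.

Suppose that $gI\cap I$ is non degenerate, with $g=(\gamma_n)$. For almost all $n$, the paths $\gamma_nP_k$ and $P_k$ stay boundedly close along a length comparable to $k^2$. Then there are three consecutive syllables of $\gamma_nP_k$, each of which stays close to a syllable of $P_k$ along a length comparable to $k$, and so lies in the same line. These three lines must be consecutive in $P_k$. Therefore $\gamma_n$ sends the endpoints of a syllable of $P_k$ to those of a syllable with the same letter, up to right multiplication by $C$. The exponents of a given letter are positive and distinct, so it is the same syllable, with the same orientation. If $x$ is its origin, we get $\gamma_n\in xCx^{-1}=C$.
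\end{proof}

\begin{lemma}\label{HNN}
With $w$ and $I$ as above, let $L\leq\Gamma_\lambda$ be finitely generated and contain $\Gamma$ and $w$. Then $L=\langle W,w\mid [w,c]=1,\ c\in C\rangle$, where $W$ contains every $g\in L$ such that $[o,go]$ shares no arc with an $L$-translate of $I$. In particular $\Gamma\leq W$.
\end{lemma}

\begin{proof}
Let $T$ be the convex hull of $Lo$. For a generator $s$ of $L$ and $x\in I$, let $N_s(x)$ be the number of cosets $gC\subseteq L$ such that $gx\in[o,so]$. The group $C$ fixes $I$, and translates of $I$ by distinct cosets do not overlap. So the integral of $N_s$ over $I$ is at most $d(o,so)$.

Choose $x\in I$ such that all the $N_s(x)$ are finite. Avoiding a countable set, we may also assume that $x$ is not a branch point of $T$, and lies neither in $Lo$ nor in any $gI$ with $g\in L\setminus C$. Every arc of $T$ is covered by finitely many translates of the arcs $[o,so]$, so it meets $Lx$ in a finite set.

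We get a simplicial $L$-tree, whose vertices are the components of $T\setminus Lx$ and whose edges are the points of $Lx$. There is one orbit of edges, and $x$ has stabilizer $C$. Since $Lx\cap I=\{x\}$, the edge $x$ joins the component of $o$ to its translate by $w$. This gives the HNN extension, with $W$ the stabilizer of the component of $o$. Finally, if $[o,go]$ contains a translate of $x$, it shares a neighbourhood of that point with the corresponding translate of $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FloorLifts} for a free floor]
Take $\lambda_n=n$ and $r_n(t)=w_n$. For $L$ as in Lemma \ref{HNN}, let $\rho_n$ be $f_n$ on $W$, and send $w$ to $t$. This shows that $L$ lifts, and Lemma \ref{Reduction} applies.
\end{proof}

\subsection{Choosing a lamination}

From now on $G$ is an orbifold floor, with presentation \eqref{Pres}. Call $p:Q\to\Gamma$ \emph{admissible} if it is conjugate to $\alpha_j$ on each $C_j$.

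\begin{lemma}\label{Lamination}
There are $\lambda_n\to\infty$ and admissible morphisms $p_n$ with $|p_n|=O(\lambda_n)$, such that:
\begin{enumerate}
\item[(i)] $p_\omega$ is injective, and its image is maximal up to finite index in $\Gamma^*$;
\item[(ii)] the elements of $Q$ which are elliptic in $T_\lambda$ are exactly the peripheral ones;
\item[(iii)] the minimal subtree of $Q$ contains $o$, and is dual to a measured lamination on a finite cover of $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda(p)$ be the minimal length of a conjugate of $p$. There is a generic sequence of admissible morphisms with $\lambda(p_n)\to\infty$. Indeed, if $\lambda$ is bounded on the sequence given by the floor, then some constant sequence $(p)$ is generic, and so is $(p\tau^n)$, where $\tau$ is the twist of Section \ref{OrbSec}. If $p\tau^k=\Conj(\gamma)p$, then $\gamma$ centralizes a big subgroup, so it has finite order and $k=0$. Thus the $p\tau^n$ are pairwise non conjugate, and $\lambda(p\tau^n)\to\infty$.

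Let $\mathcal X$ be the set of non zero functions $\ell$ on $Q$, up to scaling, which are pointwise limits of multiples of $q\mapsto\|p_n(q)\|$ along such sequences. For any such sequence, we may conjugate $p_n$ so that $|p_n|=\lambda(p_n)=:\lambda_n$. Then $Q$ embeds in $\Gamma_\lambda$ and has no fixed point in $T_\lambda$. So $\mathcal X$ is not empty, and consists of the length functions of these actions. Peripheral elements are elliptic, and arc stabilizers are virtually cyclic by Theorem \ref{Rips}.

Fix a characteristic subgroup $N_0=\pi_1(\Sigma_0)$ of finite index in $Q$, with $\Sigma_0$ an orientable surface. By Skora's theorem (\cite{Sk}, \cite[Chapter 8]{Otal}), a minimal action of $N_0$ with cyclic arc stabilizers and elliptic boundary elements is dual to a measured lamination. As $\ell(q^k)=|k|\ell(q)$, we may view $\mathcal X$ as a set of projective measured laminations on $\Sigma_0$. It is invariant under $\Mod(Q)$. It is closed, by a diagonal argument, because genericity consists of countably many conditions.

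Let $\mathcal L$ be the closure of the set of attracting laminations $\ell_\varphi$ of the elements $\varphi\in\Mod(Q)$ which are pseudo-Anosov on $\Sigma_0$. We use two classical facts \cite{Iv,McC}. Under iteration of $\varphi$, every projective lamination other than $\ell_{\varphi^{-1}}$ converges to $\ell_\varphi$. The stabilizer of the projective class of $\ell_\varphi$ contains $\langle\varphi\rangle$ with finite index. In particular $\tau$ does not fix $\ell_{\varphi^{-1}}$, so $\mathcal X$ contains some other point, and hence contains $\ell_\varphi$. Thus $\mathcal L\subseteq\mathcal X$.

Given an overgroup $Q'$, choose a finite index subgroup $N\leq N_0$ which is normal in $Q'$. Let $D$ be the finite image of $Q'$ in $\Out(N)$, and let $Z(Q')$ be the closed set of those $\ell\in\mathcal L$ whose restriction to $N$ is $D$-invariant.

\smallskip
\emph{Claim. If $Z(Q')$ has non empty interior in $\mathcal L$, then $Q'$ is symmetric.}
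\smallskip

Let $\mathcal M$ be the finite index subgroup of $\Mod(Q)$ preserving $N$. Choose $\varphi\in\mathcal M$ with $\ell_\varphi$ in the interior of $Z(Q')$. An outer automorphism of $N$ which preserves the function $\ell_\varphi$ preserves its zero set, hence the boundary classes, so it is a mapping class. These outer automorphisms thus form a finite group, normalized by $\varphi$ and containing $D$. After passing to a power, $\varphi$ commutes with $D$. Then $Z(Q')$ is $\varphi$-invariant, so it contains $\mathcal L\setminus\{\ell_{\varphi^{-1}}\}$. It also contains $\ell_{\varphi^{-1}}$, since $D$ is finite and commutes with $\varphi$.

So $D$ lies in the group of outer automorphisms of $N$ preserving all the functions of $\mathcal L$. This group is finite and normalized by $\mathcal M$. Hence the $\psi\in\mathcal M$ which commute with $D$ and act trivially on $Q/N$ form a subgroup of finite index. As $N$ has trivial centre, $Q'$ is the fibre product $\Aut(N)\times_{\Out(N)}Q'/N$. Such a $\psi$ extends to $Q'$ by $(\alpha,x)\mapsto(\psi\alpha\psi^{-1},x)$. This proves the claim.

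For each non peripheral $q$, the condition $\ell(q)>0$ holds for every $\ell_\varphi$, so it defines a dense open subset of $\mathcal L$. By Baire's theorem, some $\ell\in\mathcal L$ satisfies all these conditions and avoids $Z(Q')$ for every non symmetric $Q'$. Take a sequence $(p_n)$ converging to $\ell$, normalized as above. Then (ii) holds, and $p_\omega$ is injective.

Suppose that $p_\omega(Q)$ has an overgroup $Q'$ in $\Gamma^*$. The coordinates of $Q'$ show that $p_n$ extends to $Q'$ for almost all $n$. So $Q'$ is not symmetric, by genericity. On the other hand $\ell\in Z(Q')$, as stable length is invariant under conjugacy. This contradiction proves (i). Finally $\Gamma_\lambda$ is transitive on $T_\lambda$, so a conjugation gives (iii).
\end{proof}

\begin{lemma}\label{Recognize}
Identify $Q$ with a subgroup of $\Gamma_\lambda$ satisfying (i) and (ii) of Lemma \ref{Lamination}. Let $L\leq\Gamma_\lambda$ be finitely generated and contain $Q$ and $\Gamma$, and suppose that each $C_j$ lies in an $L$-conjugate of $\Gamma$. Then $L$ has a centred splitting with centre $Q$ in which $\Gamma$ fixes a base vertex.
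\end{lemma}

\begin{proof}
Take a Stallings decomposition of $L$ relative to $\Gamma$. By Lemma \ref{Cutting}, $Q$ lies in a vertex group $V$. Apply Theorem \ref{Rips} to $V$, relative to a conjugate of $\Gamma$ if it contains one. By (ii), no $Q_c$ fixes a point of $T_\lambda$, while boundary subgroups do. Lemma \ref{Cutting} shows that $Q$ fixes a vertex of the tree $S$. Its stabilizer $Q'$ preserves a subtree $Y$ of one of the three types. The same lemma shows that $Y$ is not simplicial. It is not a line, since the second derived subgroup of $Q$ is not finite-by-abelian.

Thus $Y$ is dual to an arational foliation. Point stabilizers in $Q'$ are virtually cyclic, and $Q'$ has a surface subgroup $N'$ of finite index whose non trivial point stabilizers are boundary subgroups. The boundary subgroups of the surface group $Q\cap N'$ lie in those of $N'$. If $Q\cap N'$ had infinite index in $N'$, Lemmas \ref{InfiniteIndex} and \ref{Cutting} would give an essential curve with trivial group. So $Q$ has finite index in $Q'$, and $Q=Q'$ by (i).

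The edge groups of $S$ at this vertex are virtually cyclic and consist of peripheral elements, so they lie in peripheral subgroups. Refine the Stallings decomposition by $S$. The group $\Gamma$ is elliptic in the refinement. It is not conjugate into $Q$, since it is big and fixes $o$. We conclude by Remark \ref{Centred}(iii).
\end{proof}

\subsection{Orbifold floors}

\begin{proof}[Proof of Proposition \ref{FloorLifts} for an orbifold floor]
Take $p_n$ and $\lambda_n$ as in Lemma \ref{Lamination}. In a hyperbolic group, two conjugate tuples are conjugate by an element whose length is bounded linearly in terms of theirs \cite{BH}. So $p_n=\Conj(\gamma_{j,n})\alpha_j$ on $C_j$, with $|\gamma_{j,n}|=O(\lambda_n)$; we take the $\gamma_{j,n}$ shortest. Conjugating $p_n$ by $\gamma_{1,n}^{-1}$, which preserves (i) and (ii), we reduce to $\gamma_{1,n}=1$. We shall define retractions satisfying the hypothesis of Lemma \ref{Reduction}.

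\paragraph{1. $O$ has boundary or cone points.}
Let $r_n$ be $p_n$ on $Q$, and send $t_j$ to $\gamma_{j,n}$. Write $\bar g=r_\omega(g)$. Let $L\leq\Gamma_\lambda$ be finitely generated and contain $r_\omega(G)$. In the tree given by Lemma \ref{Recognize}, let $v$ be the base vertex fixed by $\Gamma$, and let $v_j$ be the base vertex of the edge at $\bar Q$ which carries $\bar C_j$. The group $\bar C_j$ fixes both $v_j$ and $\bar t_jv$. Since $|C_j|>|F|$, Remark \ref{Centred}(i) gives $v_j=\bar t_jv$. Hence, if $W$ is the stabilizer of $v$,
$$L=\langle W,\bar Q,\bar t_1,\dots,\bar t_m\mid \bar t_1=1,\ \bar c=\bar t_j\alpha_j(c)\bar t_j^{\,-1}\text{ for }c\in C_j\rangle.$$
Define $\rho_n$ to be $f_n$ on $W$, and to send $\bar q$ to $q$ and $\bar t_j$ to $t_j$. For almost all $n$, $f_n$ is the identity on $\Gamma$, so $\rho_n$ is a morphism. Thus $L$ lifts.

\paragraph{2. $O$ is a closed surface.}
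Here $G=\Gamma*_FQ$. The fibre fixes the minimal subtree of $Q$ pointwise, so before the normalization we had $\lim_\omega|\gamma_{1,n}|/\lambda_n=0$. Hence (iii) still holds. The group $p_\omega(Q)$ normalizes $F$, so the normalizer $A$ of $F$ in $\Gamma$ is big. A finite subgroup of $\Gamma$ normalized by $A$ is normalized by $p_\omega(Q)$, so by (i) it lies in $F$. Thus $F$ is legal in $\Gamma$.

Take $w$ and $I$ from Lemma \ref{SmallCanc} for $C=F$, and let $r_n$ be $\Conj(w_n)p_n$ on $Q$. Let $L\leq\Gamma_\lambda$ be finitely generated and contain $r_\omega(G)$. To show that $L$ lifts we may enlarge it, so we assume $w\in L$.

By Lemma \ref{Recognize}, $L=r_\omega(Q)*_FW_1$, with $\Gamma\leq gW_1g^{-1}$ for some $g\in L$. For almost all $n$, define a lift $\rho$ of $f_n$ by $r_\omega^{-1}$ on $r_\omega(Q)$ and by $f_n$ on $W_1$. On $\Gamma$, it is conjugation by $k=\rho(g)f_n(g)^{-1}\in\ker r_n$. The element $k$ centralizes $F$, since $\rho$ is the identity on $F$. The lift $\rho'=\Conj(k^{-1})\rho$ is then the identity on $\Gamma$, and $\rho'r_\omega=\Conj(k^{-1})$ on $Q$.

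To remove this last conjugation, write $L=\langle W,w\mid[w,c]=1,\ c\in F\rangle$ as in Lemma \ref{HNN}. By (ii) and (iii), the minimal subtree of $p_\omega(Q)$ contains $o$ and is dual to a lamination without closed leaves. Each of its arcs thus overlaps its translates by infinitely many elements, so none is contained in a translate of $I$. Hence $p_\omega(Q)\leq W$. Define $\rho_n$ to be $\rho'$ on $W$, and to send $w$ to $k\rho'(w)$. This is still a lift of $f_n$ which is the identity on $\Gamma$. As $r_\omega(q)=w\,p_\omega(q)w^{-1}$, we now have $\rho_nr_\omega(q)=q$ for all $q\in Q$. Thus $L$ lifts.
\end{proof}

\end{document}
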